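\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cW}{\mathcal W}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[Almost diagonalization of quantum Gibbs samplers]
{Almost diagonalization of quantum Gibbs samplers and a question of Galkowski and Zworski}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A localized Davies generator keeps a Gibbs state exactly stationary by means of a Hamiltonian correction $B$, the coherent term. Galkowski and Zworski left open whether $B$ is pseudodifferential for Schr\"odinger operators of quadratic growth with linear jump operators. We answer this question in the negative. A single potential serves for all temperatures, all admissible weights, and all linear jump operators, and no other correction repairs the failure. We also determine how local $B$ is in general. Its matrix with respect to coherent states decays off the diagonal to every order below $2\pi/\lambda$, where $\lambda$ is a large-scale Lyapunov exponent of the classical flow, and the constant $2\pi$ is optimal. In particular, $B$ is pseudodifferential when $\lambda=0$.
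\end{abstract}
\maketitle

\section{Introduction}

We study the phase-space locality of Lindblad evolutions with a prescribed Gibbs state $e^{-P}$. The classical construction of Davies~\cite{Dav} involves the evolution of the jump operators over all times. Chen, Kastoryano, and Gily\'en~\cite{CKG} discovered that time can be cut off by a Gaussian without loss of exact stationarity, provided that a \emph{coherent term} $B$ is added to the Hamiltonian. These localized Davies generators, or quantum Gibbs samplers, were extended to unbounded operators in~\cite{GZ} and, by a different method, in~\cite{BRS}.

Galkowski and Zworski~\cite{GZ} proved that the filtered jump operators are pseudodifferential. Their motivating example, with $D=-i\nabla$ and with the inverse temperature $\beta$ made explicit, is
\begin{gather}
P=\beta(-\Delta+V),\quad \partial^\alpha V\in L^\infty \text{ for } |\alpha|\ge2,\quad V(x)\ge |x|^2/C-C,\label{eq:schr}\\
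A=a\cdot x+a'\cdot D,\qquad a,a'\in\mathbb C^n .\label{eq:lin}
\end{gather}
Their argument does not reach $B$, because the filter in $B$ decays only like $e^{-2\pi|t|}$. They first raised the possibility that this decay suffices under \eqref{eq:schr}. A later version of their paper exhibits a Schr\"odinger operator for which $B$ is bounded and not pseudodifferential \cite[Theorem~C]{GZ}, and states that the case of the linear operators \eqref{eq:lin} remains open. We address three questions:
\begin{itemize}
\item Is $B$ pseudodifferential in the case \eqref{eq:schr}, \eqref{eq:lin}?
\item If not, can a different Hamiltonian correction do better?
\item How local is $B$ in general, and which feature of $P$ decides this?
\end{itemize}

Write $\la z\ra=(1+|z|^2)^{1/2}$, and let $\Psi^r$ consist of the Weyl operators on $\R^n$ whose symbols and all their derivatives are $O(\la z\ra^r)$. We allow any Hamiltonian $P=p^w$ with a real symbol such that
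\begin{equation}\label{eq:p}
\partial^\alpha p\in L^\infty(\R^{2n}) \text{ for } |\alpha|\ge 2,\qquad p(z)\ge \la z\ra^2/C-C .
\end{equation}
The jump operators form a finite family $\cA\subseteq\Psi^1$ that is closed under adjoints. The associated dissipator $\cD$ and coherent term $B$ are recalled in Section~2. The Hamiltonian flow $\Phi_t$ of $p$ is bi-Lipschitz, and we define its \emph{large-scale Lyapunov exponent} $\lambda$ by
\begin{equation}\label{eq:lambda}
L(t)=\limsup_{|w-z|\to\infty}\frac{|\Phi_tw-\Phi_tz|}{|w-z|},\qquad
\lambda=\lim_{t\to\infty}\frac1t\log\max_\pm L(\pm t).
\end{equation}
Since $L$ is submultiplicative, the limit exists and $0\le\lambda<\infty$. Let $g_z$ be the Gaussian coherent state at $z\in\R^{2n}$.

\vspace{3mm}
\textbf{Theorem A.} (Almost diagonalization) \emph{If $s\ge0$ and $s\lambda<2\pi$, then}
\[
|\la Bg_z,g_w\ra|\le C\la z\ra^{4n+4}\la w-z\ra^{-s}\qquad\text{\emph{for all} } w,z\in\R^{2n}.
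\]

\vspace{2mm}
\textbf{Theorem B.} (Pseudodifferential coherent terms) \emph{If $\lambda=0$, then $B\in\Psi^{r}$ for every $r>2$.}

\vspace{3mm}
This covers every perturbation of a harmonic oscillator by a potential with bounded gradient, such as $V=|x|^2+K\cos x_1$ with arbitrary $K$. It also covers every uniformly convex potential on the line that satisfies \eqref{eq:schr}. The next theorem answers the question of~\cite{GZ}.

\vspace{3mm}
\textbf{Theorem C.} (Counterexample) \emph{In every dimension there is a potential $V$ as in \eqref{eq:schr} with the following properties. For every $\beta>0$ we have $\lambda=2\beta$. Let $\cA$ be any family of operators \eqref{eq:lin}, not all zero, and let the parameters $\sigma,\gamma$ of the dissipator be arbitrary. Suppose that a continuous operator $B':\cS\to\cS'$ makes $e^{-P}$ stationary, that is, $i[B',e^{-P}]=\cD(e^{-P})$. If $r,s\ge0$ and}
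\[
|\la B'g_z,g_w\ra|\le C\la z\ra^{r}\la w-z\ra^{-s}\qquad\text{\emph{for all} } w,z,
\]
\emph{then $s\le 2\pi/\lambda+16r+80$. In particular, neither $B$ nor any other such $B'$ belongs to $\bigcup_r\Psi^r$.}

\vspace{3mm}
Letting $\beta\to0$, we see that the constant $2\pi$ in Theorem~A cannot be increased. We have not optimized the additive constants, and we do not claim that $\lambda>0$ forces failure for each individual potential.

Linear jump operators are delicate for two reasons. Where the potential is quadratic they evolve linearly, so a hyperbolic point alone creates no roughness. Moreover, when the potential is perturbed there, the largest new term in $B$ is smooth because of the balance condition. The obstruction sits in the next term, which we compute explicitly.

Our proofs use matrices with respect to coherent states. We rely on the characterization of pseudodifferential operators by off-diagonal decay due to Gr\"ochenig and Rzeszotnik~\cite{GR}, and on the phase-space estimate for propagators of Koch and Tataru~\cite{KT}. Widely separated bumps in the potential, observed for logarithmic times, already occur in the example of~\cite{GZ}.

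Section~2 fixes the notation and describes the coherent term. Section~3 introduces two Banach algebras of operators. Theorems~A and~B are proved in Section~4, and Theorem~C in Section~5. A comparison of two evolutions is deferred to the Appendix.

\section{Preliminaries}

\textbf{Time-Frequency Shifts.} For $z=(z_1,z_2)\in\R^{2n}$ let $W(z)=e^{i(z_2\cdot x-z_1\cdot D)}$ and $g_z=W(z)g$, where $g=\pi^{-n/4}e^{-|x|^2/2}$. The map $\mathcal Vu(z)=(2\pi)^{-n/2}\la u,g_z\ra$ is an isometry from $L^2(\R^n)$ into $L^2(\R^{2n})$. The \emph{matrix} of an operator $Y:\cS\to\cS'$ is $M_Y(w,z)=\la Yg_z,g_w\ra$, and
\begin{equation}\label{eq:expand}
\la Yu,v\ra=(2\pi)^{-2n}\iint M_Y(w,z)\la u,g_z\ra\la g_w,v\ra\,dz\,dw .
\end{equation}

\textbf{Symbol Classes.} An operator $Y$ belongs to $\Psi^r$ if and only if
\begin{equation}\label{eq:char}
|M_Y(w,z)|\le C_N\la z\ra^r\la w-z\ra^{-N}\qquad\text{for all } N .
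\end{equation}
For $r=0$ this is \cite[Section~6]{GR}. The same proof applies for all $r$, because $|M_Y(w,z)|$ is the modulus of a Gaussian short-time Fourier transform of the symbol, taken at the point $(w+z)/2$ and at a frequency of length $|w-z|$.

Formulas \eqref{eq:expand} and \eqref{eq:char} allow us to change the window. If $|M_Y(w,z)|\le C\la z\ra^r\la w-z\ra^{-s}$, $f\in\cS$, and $G_i\in\Psi^{r_i}$, then
\begin{equation}\label{eq:window}
|\la YG_1W(z)f,G_2W(w)f\ra|\le C'\la z\ra^{r+r_1}\la w\ra^{r_2}\la w-z\ra^{-s}.
\end{equation}

\textbf{The Hamiltonian.} Under \eqref{eq:p}, the operator $P$ is self-adjoint and bounded below. Fix $H=P+\mathrm{const}\ge1$. By Beals' theorem $H^{-1}\in\Psi^{-2}$ (see \cite{Bea} and \cite[Ch.~8]{Zw}). Thus $P$ has discrete spectrum, and its eigenfunctions span a dense subspace of $\cS$. We write $Y(t)=e^{itP}Ye^{-itP}$. If $A\in\Psi^1$, then $A^*AH^{-1}$ is bounded, and interpolation gives
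\begin{equation}\label{eq:energy}
\|A(t)u\|\le C\|H^{1/2}u\|\qquad\text{for all } t\in\R.
\end{equation}
We also use the following estimate, which holds for real symbols with bounded derivatives of order at least two \cite[Section~4]{KT}: for all $T$ and $N$,
\begin{equation}\label{eq:KT}
|\la e^{-itP}g_z,g_w\ra|\le C_{T,N}\la w-\Phi_tz\ra^{-N},\qquad |t|\le T .
\end{equation}

\textbf{The Coherent Term.} Fix $\sigma>0$ and a non-zero weight $\gamma\ge0$ in $L^1(\R)$ that satisfies the \emph{balance condition}: $e^{\omega/2}\gamma(\omega-\sigma^2/4)$ is even. Set
\begin{gather*}
\hat A(\omega)=\frac{\sigma}{\sqrt{2\pi}}\int e^{-i\omega t-\sigma^2t^2/2}A(t)\,dt,\\
\cD(\varrho)=\sum_{A\in\cA}\int\gamma(\omega)\Big(\hat A(\omega)\varrho\hat A(\omega)^*-\tfrac12\{\hat A(\omega)^*\hat A(\omega),\varrho\}\Big)d\omega .
\end{gather*}
The localized Davies generator is $\varrho\mapsto-i[P+B,\varrho]+\cD(\varrho)$, where
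\begin{equation}\label{eq:B}
B=\sum_{A\in\cA}\iint b_1(t)b_2(\theta)\,A^*(t+\theta)A(t-\theta)\,dt\,d\theta ,
\end{equation}
and the filters are determined by
\begin{align*}
\int b_1(t)e^{i\nu t}dt&=\tfrac i2\,e^{-\nu^2/4\sigma^2}\tanh(\nu/4),\\
\int b_2(\theta)e^{-i\nu\theta}d\theta&=h(\nu):=\int\gamma(\omega)e^{-(\omega-\nu/2)^2/\sigma^2}d\omega .
\end{align*}
Up to normalization, this is the operator of \cite{CKG,GZ}. It satisfies
\begin{equation}\label{eq:stat}
i[B,e^{-P}]=\cD(e^{-P})
\end{equation}
in the sense of matrix elements between eigenfunctions of $P$. Indeed, write $A(t)=\sum_\nu e^{i\nu t}A_\nu$. By Lemma~\ref{lem:filters}(ii) below, both sides equal
\[
-\tfrac12\sum_{A,\nu,\nu'}e^{-(\nu-\nu')^2/4\sigma^2}h(\nu+\nu')\big(1-e^{(\nu-\nu')/2}\big)^2A_\nu^*A_{\nu'}e^{-P}.
\]

\begin{lemma}\label{lem:filters}
Let $b=-b_1'$ and $\check b_2(\theta)=b_2(-\theta)$.

(i) The function $b_1$ is real and odd, and $|b_1(t)|+|b(t)|\le Ce^{-2\pi|t|}$. Moreover, $b(t)=c_1e^{-2\pi t}+O(e^{-4\pi t})$ on $\R$, with $c_1>0$.

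(ii) We have $|b_2(\theta)|\le Ce^{-\sigma^2\theta^2}$ and $\check b_2=\overline{b_2}$. The function $h_0(\nu)=e^{\nu/4}h(\nu)$ is entire, even, and positive on $\R$. Hence it is real on $i\R$.

(iii) The function $b*(b_2+\check b_2)$ decays faster than any exponential.
\end{lemma}

\begin{proof}
For (i), move the contour of the inverse Fourier transform to $\operatorname{Im}\nu=-4\pi$. The only pole crossed is $-2\pi i$, and it gives $c_1=4\pi e^{\pi^2/\sigma^2}$.

For (ii), Fourier inversion and completion of the square yield
\begin{align*}
b_2(\theta)&=\frac{\sigma}{\sqrt\pi}e^{-\sigma^2\theta^2}\int\gamma(\omega)e^{2i\omega\theta}d\omega,\\
h_0(\nu)&=e^{-\sigma^2/16}\int e^{\omega/2}\gamma(\omega-\sigma^2/4)\,e^{-(\omega-\nu/2)^2/\sigma^2}d\omega .
\end{align*}

For (iii), note that $h(\nu)+h(-\nu)=2\cosh(\nu/4)h_0(\nu)$, which cancels all poles of $\tanh(\nu/4)$. The Fourier transform of the convolution is therefore entire, with Gaussian decay in every horizontal strip.
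\end{proof}

\section{Two Banach Algebras}

The first algebra is used for upper bounds. For $s\ge0$, let $\cH_s$ be the space of operators with finite norm
\[
\|Y\|_s=(2\pi)^{-n}\Big(\iint\la w-z\ra^{2s}|M_Y(w,z)|^2\,dz\,dw\Big)^{1/2}.
\]
Thus $\|Y\|_0$ is the Hilbert--Schmidt norm.

\begin{lemma}\label{lem:H}
(i) $\|Y_1Y_2\|_s\le C\|Y_1\|_s\|Y_2\|_s$.

(ii) $\Psi^{-r}\subseteq\cH_s$ whenever $r>n$.

(iii) $|M_Y(w,z)|\le C\|Y\|_s\la w-z\ra^{-s}$.
\end{lemma}

\begin{proof}
We have $M_{Y_1Y_2}(w,z)=(2\pi)^{-n}\int M_{Y_1}(w,\zeta)M_{Y_2}(\zeta,z)\,d\zeta$ and $\la w-z\ra\le2\la w-\zeta\ra\la\zeta-z\ra$. So (i) follows from the Cauchy--Schwarz inequality. Part (ii) follows from \eqref{eq:char}. For (iii), apply the Cauchy--Schwarz inequality to \eqref{eq:expand} with $u=g_z$ and $v=g_w$.
\end{proof}

The second algebra controls a perturbation series on $L^2(\R)$. It is a weighted measure version of the algebra of time-frequency shifts studied in~\cite{Bal}. For $0<d\le1$, let $\cW_d$ consist of the operators $Y=\int W(\zeta)\,d\nu(\zeta)$, where $\nu$ is a complex measure on $\R^2$ with $\int e^{d|\zeta|}d|\nu|<\infty$. The norm $\|Y\|_{\cW_d}$ is the infimum of these integrals. We call a Schwartz function \emph{band-limited} if its Fourier transform is supported in $[-1,1]$, and we set $\|u\|_{[k]}=\sum_{i+j\le k}\|x^iD^ju\|$.

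\begin{lemma}\label{lem:W}
(i) The norm of $\cW_d$ is submultiplicative and invariant under adjoints.

(ii) If $f_1,f_2$ are band-limited and $N>2$, then
\[
|\la Yf_1,e^{iNx}f_2\ra|\le e^{-d(N-2)}\|Y\|_{\cW_d}\|f_1\|\|f_2\|.
\]

(iii) $\|Yu\|_{[k]}\le C_kd^{-k}\|Y\|_{\cW_d}\|u\|_{[k]}$.
\end{lemma}

\begin{proof}
Up to a phase, $W(\zeta)W(\zeta')$ equals $W(\zeta+\zeta')$, and $W(\zeta)^*=W(-\zeta)$. This gives (i). In (ii), only shifts with $|\zeta|\ge N-2$ contribute. For (iii), use $\|W(\zeta)u\|_{[k]}\le C_k\la\zeta\ra^k\|u\|_{[k]}$ and $\la\zeta\ra^k\le C_kd^{-k}e^{d|\zeta|}$.
\end{proof}

\section{Almost Diagonalization}

We first bound the growth of the Heisenberg evolution on $\cH_s$ for all times. The main step is an inequality of Lasota--Yorke type~\cite{LY}, whose leading constant sees only the large-scale behavior of the flow.

\begin{theorem}\label{thm:growth}
If $s>0$ and $\kappa>s\lambda$, then $\|Y(t)\|_s\le Ce^{\kappa|t|}\|Y\|_s$ for all $t\in\R$ and $Y\in\cH_s$.
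\end{theorem}

\begin{proof}
Fix $T\in\R$ and write $\Phi=\Phi_T$. The operator $K=\mathcal Ve^{-iTP}\mathcal V^*$ is a contraction on $L^2(\R^{2n})$. By \eqref{eq:expand} we have $M_{Y(-T)}=\mathbf KM_Y$, where $\mathbf K=K\otimes\overline K$ is a contraction on $L^2(\R^{4n})$. By \eqref{eq:KT}, its kernel satisfies
\[
|\mathbf K(w',z';w,z)|\le C_N\la w'-\Phi w\ra^{-N}\la z'-\Phi z\ra^{-N}.
\]
Put $v(w,z)=\la w-z\ra^s$, $v_\Phi(w,z)=v(\Phi w,\Phi z)$, and $s'=\max(s-1,0)$. Since $\Phi$ is Lipschitz, the mean value theorem gives
\[
|v(w',z')-v_\Phi(w,z)|\le C\la w-z\ra^{s'}\la w'-\Phi w\ra^{s+1}\la z'-\Phi z\ra^{s+1}.
\]
Since $\Phi$ preserves volume, Schur's test now shows that
\[
\|v\,\mathbf KM-\mathbf K(v_\Phi M)\|_{L^2}\le C\|\la w-z\ra^{s'}M\|_{L^2}.
\]
For every $L>L(T)$ we have $v_\Phi\le L^sv+C\la w-z\ra^{s'}$. As $\mathbf K$ is a contraction, we obtain $\|Y(-T)\|_s\le L^s\|Y\|_s+C\|Y\|_{s'}$. Furthermore, $\|Y\|_{s'}\le\eta\|Y\|_s+C_\eta\|Y\|_0$ for every $\eta>0$. Hence, for every $L>L(T)$,
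\begin{equation}\label{eq:LY}
\|Y(-T)\|_s\le L^s\|Y\|_s+C_{T,L}\|Y\|_0 .
\end{equation}

Choose $T>0$ with $L(\pm T)^s<e^{\kappa T}$. The norm $\|Y(t)\|_0$ is constant in $t$, so iteration of \eqref{eq:LY} gives $\|Y(kT)\|_s\le Ce^{\kappa|k|T}\|Y\|_s$ for $k\in\mathbb Z$. Finally, \eqref{eq:KT} and Schur's test bound the evolution on $\cH_s$ uniformly for $|t|\le T$.
\end{proof}

\begin{proposition}\label{prop:matrix}
Let $A_1,A_2\in\Psi^1$, $s>0$, and $\kappa>s\lambda$. Then
\[
|\la A_1(t+\theta)A_2(t-\theta)g_z,g_w\ra|\le Ce^{\kappa|t|+2\kappa|\theta|}\la z\ra^{4n+4}\la w-z\ra^{-s}.
\]
\end{proposition}

\begin{proof}
The operators $Y_1=A_1H^{-n-1}$ and $Y_2=H^{n+1}A_2H^{-2n-2}$ lie in $\Psi^{-2n-1}\subseteq\cH_s$. Since $H$ commutes with the evolution,
\[
A_1(t+\theta)A_2(t-\theta)=Y(t)H^{2n+2},\qquad Y=Y_1(\theta)Y_2(-\theta).
\]
Lemma~\ref{lem:H}(i) and Theorem~\ref{thm:growth} give $\|Y(t)\|_s\le Ce^{\kappa|t|+2\kappa|\theta|}$. Now apply Lemma~\ref{lem:H}(iii) and \eqref{eq:window}.
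\end{proof}

\begin{proof}[Proof of Theorem A]
We may assume that $s>0$. Choose $\kappa\in(s\lambda,2\pi)$ and insert Proposition~\ref{prop:matrix} into \eqref{eq:B}. The integral converges by Lemma~\ref{lem:filters}.
\end{proof}

\begin{proof}[Proof of Theorem B]
Theorem~A holds for every $s$. By \eqref{eq:energy} we also have $|M_B(w,z)|\le C\la z\ra\la w\ra\le C\la z\ra^2\la w-z\ra$. A weighted geometric mean of the two bounds gives \eqref{eq:char} for any $r>2$.
\end{proof}

The exponent $\lambda$ is often easy to estimate.

\begin{proposition}\label{prop:examples}
(i) Let $p=p_0+p_1$, where $p_0$ is a positive definite quadratic form and $|\nabla p_1(w)-\nabla p_1(z)|\le\eta|w-z|+C_\eta$ for every $\eta>0$. Then $\lambda=0$. This applies if $\nabla p_1$ is bounded, or if the Hessian of $p_1$ vanishes at infinity.

(ii) If $n=1$ and $|\nabla p(z)|\ge|z|/C$ for large $|z|$, then $\lambda=0$.

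(iii) If $p=\beta(|\xi|^2+V(x))$ and $\|V''(x)\|\le2$ for all $x$, then $\lambda\le2\beta$.
\end{proposition}

\begin{proof}
Let $\delta(t)=\Phi_tw-\Phi_tz$.

(i) The flow of $p_0$ preserves $p_0$, so $F=p_0(\delta)^{1/2}$ satisfies $|F'|\le C(\eta F+C_\eta)$. By Gronwall's lemma, $L(t)\le Ce^{C\eta|t|}$, with $C$ independent of $\eta$.

(ii) Let $E$ be large. On $\{p\ge E\}$, the vector fields $e_1=H_p/\sqrt p$ and $e_2=\sqrt p\,\nabla p/|\nabla p|^2$ are orthogonal, with lengths comparable to $1$; here $H_p$ is the Hamiltonian vector field. Since the flow preserves $H_p$ and $p$, the matrix of $d\Phi_t$ in this frame is upper triangular with unit diagonal. Its off-diagonal entry is additive along the flow and bounded for $|t|\le1$. Hence $\|d\Phi_t\|\le C(1+|t|)$ on $\{p\ge E\}$. A segment meets $\{p\le E\}$ in a set of bounded length, so $L(t)\le C(1+|t|)$.

(iii) If $\delta=(\delta_1,\delta_2)$, then $\big|\frac d{dt}|\delta|^2\big|\le8\beta|\delta_1||\delta_2|\le4\beta|\delta|^2$.
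\end{proof}

\section{A Coherent Term That Is Not Pseudodifferential}

\subsection{The Potential}
By Proposition~\ref{prop:examples}(ii), a counterexample on the line must have a small gradient at points tending to infinity. We use a sequence of inverted parabolas, each carrying a faint ripple.

Take $\chi\in C_c^\infty((-\frac12,\frac12))$ with $0\le\chi\le1$ and $\chi=1$ on $[-\frac14,\frac14]$. Let $\delta>0$ be so small that
\[
F(v)=\delta\big[(1+v)^2(1-\chi(v))+\chi(v)\big]
\]
satisfies $|F''|\le1$. Next choose $\psi\in C_c^\infty((-\frac14,\frac14))$ and $c>0$ such that $|\psi|\le\delta/2$, $|\psi''|\le2$, and $\psi(v)=v^2$ for $|v|\le2c$. (Let $\psi''$ be an even bump of height $2$, plus a small and widely spread even correction that makes $\int_0^\infty\psi''=\int_0^\infty v\psi''=0$. Then rescale.)

Let $\mu_j\in(0,1-1/j]$ be a sequence that takes every rational value in $(0,1)$ infinitely often, and put
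\[
N_j=2^j,\qquad R_j=N_j^{16},\qquad \eps_j=N_j^{-7}.
\]
For $j\ge j_0$ and $|y|\le R_j/2$, define
\[
V_0(R_j+y)=R_j^2F\Big(\frac y{R_j}\Big)-\mu_j^2R_j^2\psi\Big(\frac y{R_j}\Big)+\eps_j\chi\Big(\frac y{4cR_j}\Big)\cos y .
\]
Set $V_0(x)=\delta x^2$ for all other $x\ge0$, and extend $V_0$ to an even function. Then $V_0$ satisfies \eqref{eq:schr}. If $j_0$ is large, then $|V_0''|\le2$. Moreover,
\begin{equation}\label{eq:local}
V_0(R_j+y)=\delta R_j^2-\mu_j^2y^2+\eps_j\cos y\qquad\text{for }|y|\le cR_j .
\end{equation}

We estimate $[P,B]$ rather than $B$, because the commutator is the same for all corrections that make $e^{-P}$ stationary. Integration by parts in \eqref{eq:B} gives
\begin{equation}\label{eq:comm}
i[P,B]=\sum_{A\in\cA}\iint b(t)b_2(\theta)\,A^*(t+\theta)A(t-\theta)\,dt\,d\theta .
\end{equation}

\begin{proposition}\label{prop:lower}
Let $n=1$ and $P=\beta(D^2+V_0)$, and let $\cA$ be a family of operators \eqref{eq:lin}, not all zero. Consider the rational numbers $\mu\in(0,1)$ for which $s_0=\pi/(\beta\mu)>40$. All but finitely many of them have the following property. There are $f_0\in\cS$, $c_0>0$, and points $z_j,w_j$ with $|z_j|\asymp|w_j|\asymp R_j$ and $|w_j-z_j|\asymp N_j$, such that, for all large $j$ with $\mu_j=\mu$, the functions $W(z_j)f_0$ and $W(w_j)f_0$ are orthogonal and
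\[
|\la[P,B]W(z_j)f_0,W(w_j)f_0\ra|\ge c_0N_j^{-s_0-8}.
\]
\end{proposition}

The proof takes up the next three subsections. We fix $\mu$, consider large $j$ with $\mu_j=\mu$, and drop the index $j$. All constants are independent of $j$. We put $\Lambda=2\beta\mu$, so that $s_0=2\pi/\Lambda$.

\subsection{The Model}
Let $y=x-R$ and $q=(2\mu)^{-1/2}$, and set
\[
X=q(D+\mu y),\qquad \Xi=q(D-\mu y).
\]
Then $[X,\Xi]=i$ and $y=q(X-\Xi)$. After a translation by $R$ and a metaplectic transformation that depends only on $\mu$, we may assume that $X$ is multiplication by the variable and $\Xi=-i\partial_X$. We use Lemma~\ref{lem:W} in this representation. Fix a band-limited $f$ with $f(0)\ne0$, and let
\[
u_1=f,\qquad u_2=e^{iNX}f .
\]
These functions are orthogonal. In the original representation they have, up to phases, the form $W(z_j)f_0$ and $W(w_j)f_0$ required in Proposition~\ref{prop:lower}.

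By \eqref{eq:local}, the operator $P-\beta\delta R^2$ agrees on $|y|\le cR$ with
\[
P^\eps=P^0+\eps\beta\cos y,\qquad P^0=\beta(D^2-\mu^2y^2)=\tfrac\Lambda2(X\Xi+\Xi X).
\]
We write $Y^0(t)$ and $Y^\eps(t)$ for the Heisenberg evolutions under $P^0$ and $P^\eps$. In particular,
\[
y^0(\tau)=q\big(e^{\Lambda\tau}X-e^{-\Lambda\tau}\Xi\big).
\]
Let $\Omega(\tau)=e^{i\tau P^0}e^{-i\tau P^\eps}$, so that $\Omega'=-i\eps\beta\cos(y^0(\tau))\,\Omega$ and $Y^\eps(\tau)=\Omega(\tau)^*Y^0(\tau)\Omega(\tau)$. Given $t_*\ge0$, put $d=e^{-\Lambda t_*}$. For $|\tau|\le t_*$, the operators $e^{\pm iy^0(\tau)}$ have norm at most $e^{2q}$ in $\cW_d$. For small $\eps$, the Dyson series therefore gives
\begin{equation}\label{eq:dyson}
\|\Omega(\tau)-I\|_{\cW_d}\le e^{C\eps t_*}-1\le C\eps e^{\Lambda t_*/4},\qquad|\tau|\le t_* .
\end{equation}

For $A=ax+a'D\in\cA$ we set
\[
\tilde A=A-aR=\alpha_+X+\alpha_-\Xi,\qquad\alpha_\pm=q(\mu a'\pm a).
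\]
The Heisenberg equations for $P^\eps$ read $\dot X=\Lambda X+\eps\beta q\sin y$ and $\dot\Xi=-\Lambda\Xi+\eps\beta q\sin y$. With $c_A(t)=\alpha_+e^{\Lambda t}+\alpha_-e^{-\Lambda t}$, they yield
\begin{equation}\label{eq:duhamel}
\begin{split}
\tilde A^\eps(t)&=\tilde A^0(t)+\eps\beta q\int_0^tc_A(t-\tau)\sin y^\eps(\tau)\,d\tau,\\
\tilde A^0(t)&=\alpha_+e^{\Lambda t}X+\alpha_-e^{-\Lambda t}\Xi .
\end{split}
\end{equation}

The next lemma is proved in the Appendix.

\begin{lemma}\label{lem:compare}
Let $T=2\Lambda^{-1}\log N$. Then $\|\tilde A(t)u_i-\tilde A^\eps(t)u_i\|=O(N^{-\infty})$ for $i=1,2$, uniformly in $|t|\le T$.
\end{lemma}

\subsection{Reduction to the First Order}
We simplify $\la i[P,B]u_1,u_2\ra$ in three steps. Throughout, $t_*=|t|+|\theta|$.

\emph{Step 1: replacing $A$ by $\tilde A$.} Since $\cA$ is closed under adjoints, $E=\sum_A\bar aA$ equals $\sum_AaA^*$. Replacing $A$ by $\tilde A$ in \eqref{eq:comm} therefore changes the operator by a multiple of the identity and by
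\[
-R\int\big(b*(b_2+\check b_2)\big)(t)\,E(t)\,dt .
\]
The identity does not contribute, because $u_1\perp u_2$. By Proposition~\ref{prop:matrix} with $A_2=I$ and by \eqref{eq:window},
\[
|\la E(t)u_1,u_2\ra|\le C_se^{(s\lambda+1)|t|}R^8N^{-s}\qquad\text{for every } s>0 .
\]
By Lemma~\ref{lem:filters}(iii), the change in the matrix element is $O(N^{-\infty})$.

\emph{Step 2: replacing $P$ by $P^\eps$.} The integrand is now $\la\tilde A(t-\theta)u_1,\tilde A(t+\theta)u_2\ra$. By \eqref{eq:energy} and \eqref{eq:duhamel},
\[
\|\tilde A(t)u_i\|\le CR,\qquad\|\tilde A^\eps(t)u_i\|\le CNe^{\Lambda|t|}.
\]
On the region $t_*\le T$, Lemma~\ref{lem:compare} allows us to pass to $\tilde A^\eps$ with an error $O(N^{-\infty})$. The region $t_*>T$ contributes $O(R^2e^{-2\pi T})=O(N^{32-2s_0})$ for the true evolution, and $O(N^2e^{-(2\pi-2\Lambda)T})=O(N^{6-2s_0})$ for the model.

\emph{Step 3: expanding in $\eps$.} Write $\tilde A^\eps=\tilde A^0+\eps A^{(1)}+\eps^2A^{(2)}$, where
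\[
A^{(1)}(t)=\beta q\int_0^tc_A(t-\tau)\sin y^0(\tau)\,d\tau .
\]
With $d=e^{-\Lambda t_*}$, formulas \eqref{eq:dyson} and \eqref{eq:duhamel} give
\[
\|A^{(1)}(t\pm\theta)\|_{\cW_d}\le Ce^{\Lambda t_*},\qquad\|A^{(2)}(t\pm\theta)\|_{\cW_d}\le Ce^{3\Lambda t_*/2}.
\]
The functions $\tilde A^0(t\pm\theta)u_1$ and $e^{-iNX}\tilde A^0(t\pm\theta)u_2$ are band-limited, with norm $O(Ne^{\Lambda t_*})$. Hence the term of order zero in the integrand vanishes. By Lemma~\ref{lem:W}, the terms of order at least two are bounded by
\[
C\eps^2Ne^{3\Lambda t_*}\exp\big(-(N-2)e^{-\Lambda t_*}\big)\le C\eps^2N^{5-s_0}e^{(2\pi-\Lambda)t_*}.
\]
Here we used $e^{-v}\le Cv^{4-s_0}$ for $v>0$. The last bound is integrable against $|b(t)b_2(\theta)|$.

In the term of order one, write $\sin y^0(\tau)=(e^{iy^0(\tau)}-e^{-iy^0(\tau)})/2i$. The operator $e^{\pm iy^0(\tau)}$ shifts frequencies by $\pm qe^{\Lambda\tau}$. So only the plus sign contributes, and only when $|qe^{\Lambda\tau}-N|\le2$. Such $\tau$ are positive. Collecting the three steps, we obtain
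\begin{equation}\label{eq:reduction}
\la i[P,B]u_1,u_2\ra=\frac{\eps\beta q}{2i}\,\mathcal I+O(\eps^2N^{5-s_0})+O(N^{32-2s_0}),
\end{equation}
where
\begin{gather*}
\mathcal I=\int_{|qe^{\Lambda\tau}-N|\le2}\big\la\big(e^{iy^0(\tau)}\ell_\tau+\ell_\tau^*e^{iy^0(\tau)}\big)u_1,u_2\big\ra\,d\tau,\\
\ell_\tau=\sum_A\iint_{t+\theta>\tau}b(t)b_2(\theta)\,\overline{c_A(t+\theta-\tau)}\,\tilde A^0(t-\theta)\,dt\,d\theta .
\end{gather*}
To identify the second coefficient as $\ell_\tau^*$, we used that $b$ is real and $\check b_2=\overline{b_2}$.

\subsection{The Main Term}
Replace $b(t)$ by $c_1e^{-2\pi t}$ in $\ell_\tau$. By Lemma~\ref{lem:filters}(i), the coefficients of $X$ and $\Xi$ change by $O(e^{(\Lambda-4\pi)\tau})=O(N^{1-2s_0})$. We have $\|\Xi u_2\|=O(N)$, and the range of $\tau$ has length $O(1/N)$. Thus $\mathcal I$ changes by $O(N^{1-2s_0})$.

After this replacement, the substitution $t=\tau+t'-\theta$ with $t'>0$ turns $\ell_\tau$ into $c_1e^{-2\pi\tau}\ell^0(\tau)$, where $\ell=m_+X+m_-\Xi$ and
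\[
m_\pm=I_\pm\int b_2(\theta)e^{(2\pi\mp2\Lambda)\theta}d\theta,\qquad
I_\pm=\sum_A\Big(\frac{|\alpha_\pm|^2}{2\pi\mp2\Lambda}+\frac{\alpha_\pm\overline{\alpha_\mp}}{2\pi}\Big).
\]
The numbers $I_\pm$ are real, because $\cA$ is closed under adjoints. Moreover, $\int b_2(\theta)e^{v\theta}d\theta=h(iv)=e^{-iv/4}h_0(iv)$. Therefore
\[
m_\pm=-ie^{\pm i\Lambda/2}J_\pm,\qquad J_\pm=I_\pm\,h_0\big(i(2\pi\mp2\Lambda)\big)\in\R .
\]
Since $[e^{iy},X]=[e^{iy},\Xi]=-qe^{iy}$, we have
\[
Y:=e^{iy}\ell+\ell^*e^{iy}=K_0\,e^{iy}+K_1\,Xe^{iy}+K_2\,e^{iy}\Xi,
\]
with
\begin{gather*}
K_0=q(\overline{m_-}-m_+)=iqe^{i\Lambda/2}(J_++J_-),\\
K_1=2\re m_+=2J_+\sin(\Lambda/2),\qquad K_2=2\re m_- .
\end{gather*}
Up to the error above, $\mathcal I$ equals $c_1\int e^{-2\pi\tau}\la Y^0(\tau)u_1,u_2\ra\,d\tau$.

Now substitute $qe^{\Lambda\tau}=N+k$. Then $e^{-2\pi\tau}d\tau=\Lambda^{-1}q^{s_0}(N+k)^{-s_0-1}dk$, and
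\[
e^{iy^0(\tau)}f(X)=e^{-iq^2/2}e^{i(N+k)X}f\Big(X-\frac{q^2}{N+k}\Big).
\]
The function $G(k,v)=\int e^{ikX}f(X-v)\overline{f(X)}\,dX$ is smooth, vanishes for $|k|\ge2$, and satisfies $\int G(k,0)\,dk=2\pi|f(0)|^2$. For $|k|\le2$ we have $q^2/(N+k)=q^2/N+O(N^{-2})$. Consequently,
\[
e^{iq^2/2}\la Y^0(\tau)u_1,u_2\ra=K_0\,G(k,0)-iK_1\frac{N+k}{q}\,\partial_kG(k,q^2/N)+O(N^{-1}).
\]
The term with $K_2$ carries the factor $e^{-\Lambda\tau}$ and is part of the error. We integrate the middle term by parts in $k$ and find
\begin{equation}\label{eq:main}
\mathcal I=\frac{2\pi c_1q^{s_0}}{\Lambda}\,e^{-iq^2/2}|f(0)|^2\,N^{-s_0-1}\big(\Gamma+O(N^{-1})\big),
\end{equation}
where
\[
\Gamma=K_0-\frac{is_0K_1}{q}=iqe^{i\Lambda/2}(J_++J_-)-\frac{2is_0}{q}J_+\sin(\Lambda/2).
\]

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Note that $\sin(\Lambda/2)>0$ and $\re\Gamma=-q(J_++J_-)\sin(\Lambda/2)$. If $\Gamma=0$, then $J_++J_-=0$, and the formula for $\Gamma$ then forces $J_+=0$. We claim that $J_+$ vanishes for only finitely many $\mu\in(0,1)$ with $s_0>40$.

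The entire function $h_0$ is not identically zero, so it has finitely many zeros on $i[0,2\pi]$. For the other factor of $J_+$ we compute
\begin{multline*}
\frac{2\pi(\pi-\Lambda)}{q^2}\,I_+=2\beta\mu\sum_A|a|^2+2\pi\mu\re\sum_Aa\overline{a'}\\
+(2\pi-2\beta\mu)\mu^2\sum_A|a'|^2 .
\end{multline*}
This polynomial in $\mu$ is not zero. If some $a'\ne0$, its cubic coefficient is non-zero. Otherwise it equals $2\beta\mu\sum_A|a|^2$. This proves the claim.

For every other $\mu$ we have $\Gamma\ne0$. By \eqref{eq:main} and $\eps=N^{-7}$, the first term in \eqref{eq:reduction} has modulus comparable to $N^{-s_0-8}$. The two errors are $O(N^{-s_0-9})$ and $O(N^{32-2s_0})$. Both are of lower order, because $s_0>40$.
\end{proof}

\subsection{Proof of Theorem C}
Let $V(x)=V_0(x_1)+\dots+V_0(x_n)$. After a permutation of the variables, some $A\in\cA$ has a non-zero part in $(x_1,D_1)$. Write each $A$ as $A_1+A_2$, where $A_1$ acts in $x_1$ and $A_2$ in the remaining variables. Let $P_1$ and $B_1$ be the one-dimensional Hamiltonian and coherent term built from $V_0$ and the operators $A_1$, and take $u_1,u_2$ from Proposition~\ref{prop:lower}.

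Let $g'$ be the normalized Gaussian in the remaining variables. Since $V_0$ is even, $A_2(t)g'$ is odd and hence orthogonal to $g'$. Since also $u_1\perp u_2$, formula \eqref{eq:comm} gives
\[
\la[P,B](u_1\otimes g'),u_2\otimes g'\ra=\la[P_1,B_1]u_1,u_2\ra .
\]

Now let $B'$ be as in the theorem. By \eqref{eq:stat}, the matrix elements of $B'-B$ between eigenfunctions of $P$ with different eigenvalues vanish. Hence $[P,B']=[P,B]$ on $\cS$. Proposition~\ref{prop:lower} and \eqref{eq:window} then yield
\[
c_0N_j^{-s_0-8}\le CR_j^{r+2}N_j^{-s}=CN_j^{16r+32-s}
\]
for infinitely many $j$. Thus $s\le s_0+16r+40$. The infimum of the available values of $s_0$ is $\max(\pi/\beta,40)$, so
\begin{equation}\label{eq:final}
s\le\pi/\beta+16r+80 .
\end{equation}
By \eqref{eq:char}, $B'$ belongs to no $\Psi^r$.

It remains to identify $\lambda$. Rescaling time shows that $\lambda=\beta\lambda_1$, with $\lambda_1$ independent of $\beta$, and $\lambda_1\le2$ by Proposition~\ref{prop:examples}(iii). If $\lambda_1<2$, then Theorem~A contradicts \eqref{eq:final} with $B'=B$ and $r=4n+4$ for small $\beta$. Therefore $\lambda=2\beta$, and the proof is complete. \qed

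\section{Appendix}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
We subtract the constant $\beta\delta R^2$ from $P$, which does not affect $\tilde A(t)$. The group $e^{-itP^0}$ acts by dilations, so it increases $\|\cdot\|_{[k]}$ by a factor of at most $e^{k\Lambda|t|}$. Since $e^{-itP^\eps}=e^{-itP^0}\Omega(t)$, estimate \eqref{eq:dyson} and Lemma~\ref{lem:W}(iii) give, for $k\ge1$ and $|t|\le T$,
\begin{equation}\label{eq:moments}
\|e^{-itP^\eps}v\|_{[k]}\le C_ke^{3k\Lambda|t|}\|v\|_{[k]}\le C_kN^{6k}\|v\|_{[k]} .
\end{equation}
The difference $P-P^\eps$ is multiplication by a function that vanishes for $|y|\le cR$ and is $O(y^2)$ elsewhere. Hence $\|(P-P^\eps)v\|\le C_kR^{-k}\|v\|_{[k+2]}$. By Duhamel's formula,
\begin{equation}\label{eq:diff}
\|(e^{-itP}-e^{-itP^\eps})v\|\le C_kTN^{-16k}N^{6(k+2)}\|v\|_{[k+2]},\qquad|t|\le T .
\end{equation}
We have $\|u_i\|_{[k]}\le C_kN^k$. By \eqref{eq:moments}, the function $v_i=\tilde Ae^{-itP^\eps}u_i$ satisfies $\|v_i\|_{[k]}\le C_kN^{7(k+1)}$. Since $6+7<16$ and $k$ is arbitrary, the left side of \eqref{eq:diff} is $O(N^{-\infty})$ for $v=u_i$ and for $v=v_i$.

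Put $e=(e^{-itP}-e^{-itP^\eps})u_i$. Then
\[
\tilde A(t)u_i-\tilde A^\eps(t)u_i=e^{itP}\tilde Ae+(e^{itP}-e^{itP^\eps})v_i .
\]
The last term is $O(N^{-\infty})$. For the first, we use $\|\tilde Ae\|^2\le\|e\|\,\|\tilde A^*\tilde Ae\|$. By \eqref{eq:moments}, $\|\tilde A^*\tilde Ae^{-itP^\eps}u_i\|\le CN^{14}$. Since $H$ commutes with $e^{-itP}$,
\[
\|\tilde A^*\tilde Ae^{-itP}u_i\|\le C\|Hu_i\|+CR^2\le CR^2 .
\]
Thus $\|\tilde A^*\tilde Ae\|$ is bounded by a power of $N$, and $\|\tilde Ae\|=O(N^{-\infty})$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bal} R.~Balan, \emph{The noncommutative Wiener lemma, linear independence, and spectral properties of the algebra of time-frequency shift operators}, Trans. Amer. Math. Soc. \textbf{360} (2008), 3921--3941.

\bibitem{Bea} R.~Beals, \emph{Characterization of pseudodifferential operators and applications}, Duke Math. J. \textbf{44} (1977), 45--57.

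\bibitem{BRS} S.~Becker, C.~Rouz\'e, and R.~Salzmann, \emph{Quantum Gibbs sampling in infinite dimensions: generation, mixing times and circuit implementation}, arXiv:2604.01192.

\bibitem{CKG} C.-F.~Chen, M.~J.~Kastoryano, and A.~Gily\'en, \emph{An efficient and exact noncommutative quantum Gibbs sampler}, arXiv:2311.09207.

\bibitem{Dav} E.~B.~Davies, \emph{Markovian master equations}, Comm. Math. Phys. \textbf{39} (1974), 91--110.

\bibitem{GZ} J.~Galkowski and M.~Zworski, \emph{Localised Davies generators for (pseudo)differential operators}, arXiv:2604.00306.

\bibitem{GR} K.~Gr\"ochenig and Z.~Rzeszotnik, \emph{Banach algebras of pseudodifferential operators and their almost diagonalization}, Ann. Inst. Fourier \textbf{58} (2008), 2279--2314.

\bibitem{KT} H.~Koch and D.~Tataru, \emph{Dispersive estimates for principally normal pseudodifferential operators}, Comm. Pure Appl. Math. \textbf{58} (2005), 217--284.

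\bibitem{LY} A.~Lasota and J.~A.~Yorke, \emph{On the existence of invariant measures for piecewise monotonic transformations}, Trans. Amer. Math. Soc. \textbf{186} (1973), 481--488.

\bibitem{Zw} M.~Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics 138, Amer. Math. Soc., 2012.

\end{thebibliography}

\end{document}
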